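\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\de}{\Delta}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\sde}{\delta}
\newcommand{\sdeh}{\hat{\delta}}
\newcommand{\la}{\Lambda}
\newcommand{\lah}{\hat{\Lambda}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gah}{\hat{\Gamma}}
\newcommand{\vfi}{\varphi}
\newcommand{\vfih}{\hat{\varphi}}
\newcommand{\psih}{\hat{\psi}}
\newcommand{\nab}{\nabla}
\newcommand{\nabh}{\hat{\nabla}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Wh}{\hat{W}}
\newcommand{\Rh}{\hat{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\tw}{\mathrm{m}}
\newcommand{\op}{\mathrm{op}}
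\newcommand{\Ad}{\operatorname{Ad}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{center}
{\Large\bf Haar weights on double crossed products\\[0.5ex] through the Fourier transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Baaj and Vaes showed that the double crossed product of a matched pair of locally compact quantum groups is a locally compact quantum group, and they computed its structure. We give a simpler proof of their theorem, with all of its formulas. The invariance of the Haar weights is deduced, by one Fourier transform, from the right Haar weight of the bicrossed product. We do not need Radon-Nikodym derivatives under quantum group actions, Kac systems, or a description of the corepresentations of the bicrossed product.
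\end{abstract}

\section{Introduction}

Our subject is the theorem of Baaj and Vaes \cite[Theorem 5.3]{BV} on \emph{double crossed products} of locally compact (l.c.) quantum groups. We give a new proof of its complete statement, which is divided below into Theorems \ref{thm.haar} and \ref{thm.formulas}.

The construction originates in Drinfeld's quantum double \cite{Drin}, which Majid \cite{Maj} extended to matched pairs of Hopf algebras. Baaj and Skandalis \cite{BS} gave a version for multiplicative unitaries, and Yamanouchi \cite{Yam} constructed the quantum double of a Woronowicz algebra. The general case was settled in \cite{BV}, building on the l.c.\ quantum groups of Kustermans and Vaes \cite{KV1,KV2} and the \emph{bicrossed products} of Vaes and Vainerman \cite{VV}. Later work on general double crossed products, such as \cite{Kit,DKV,GHN}, relies on \cite{BV}, and we know of no other proof.

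The difficulty can be seen for a matched pair of ordinary groups $G_1,G_2 \subset G$. Almost every product $gs$, with $g \in G_1$ and $s \in G_2$, can be rewritten as $\al_g(s)\be_s(g)$. To express the Haar measure of $G$ on $G_1 \times G_2$, one needs the Jacobian of $g \mapsto \be_s(g)$. It is given by a positive character $k_2$ of $G_2$:
\begin{equation}\label{eq.classical}
\int_{G_1} y(\be_s(g)) \; k_2(\al_g(s))^{-1} \; dg = \int_{G_1} y(g) \; dg \; ,
\end{equation}
where $dg$ is the right Haar measure. In the quantum setting, this change of variables formula has to be proved before the large group is known to have a Haar measure.

Baaj and Vaes prove it by computing a modular operator of the bicrossed product, at the end of a long chain of results. They show that a candidate regular representation is multiplicative, using the identity that defines a Kac system. They analyse cores for the antipode, to see that the matching commutes with the scaling groups. They describe all corepresentations of the bicrossed product, and they express its modular operator through the modular elements. Finally, they develop Yamanouchi's Radon-Nikodym derivative under an action and prove a chain rule for it with iterated bidual weights.

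We use none of these steps. The bicrossed product of $M_1$ and $M_2$ has two operator valued weights onto $M_2$: the usual one, $T$, and its image $T'$ under the unitary antipode. They yield the left and the right Haar weight. Comparing these two weights, we find that on $\Mh_1$ the map $T'$ is the right Haar weight of $\Mh_1$, multiplied by $k_2$. \emph{This statement is the Fourier transform of \eqref{eq.classical}.} Once the Haar weights are available, the pentagon equation and the compatibility of the matching with the antipodes follow from the general theory.

Several ingredients are taken from earlier work. The statements of Propositions \ref{prop.rho} and \ref{prop.change} are due to Baaj and Vaes \cite[Propositions 4.2 and 5.2]{BV}; our proofs are different. We follow their ideas in Lemma \ref{lem.grouplike}, in passing from the change of variables formula to Theorem \ref{thm.haar}, and in computing the modular elements. Lemma \ref{lem.sym} is a variant of \cite[Proposition 2.4]{V} and is proved by the usual polar decomposition argument; see \cite{Kra} for a recent study of the relatively invariant weights involved. No result of \cite{BV} is used without proof.

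Section \ref{sec.prelim} collects the known results that we need. In Section \ref{sec.right} we study the right Haar weight of the bicrossed product, and in Section \ref{sec.change} we take the Fourier transform. The Haar weights of the double crossed product are obtained in Section \ref{sec.haar}, and the rest of its structure in Section \ref{sec.formulas}.

\section{Preliminaries}\label{sec.prelim}

Tensor products are those of von Neumann algebras or Hilbert spaces, with flips $\si$ and $\Si$. Inner products are linear in the first variable, and $\om_{\xi,\eta} = \langle \, \cdot \, \xi,\eta\rangle$. Homomorphisms are unital.

\subsection{Weights}

Let $\theta$ be a normal, semi-finite, faithful (n.s.f.) weight on $L$, with GNS-map $\la : \cN_\theta \to H$ and modular objects $\si_t,\nab,J$. The map $\la$ is closed for the $\si$-strong$^*$ and norm topologies, and cores refer to these topologies. For analytic $b$, we have $\la(xb) = J\si_{i/2}(b)^*J\la(x)$.

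Let $k$ be strictly positive and affiliated with $L$, with $\si_t(k) = \ell^t k$ for a number $\ell > 0$. By \cite{V2}, there is an n.s.f.\ weight $\theta_k$ with a GNS-map $\la_k$ described as follows. The elements $x$ for which $xk^{1/2}$ is bounded, with closure in $\cN_\theta$, form a core, and on this core $\la_k(x) = \la(xk^{1/2})$. The weight $\theta_k$ determines $k$ and $\ell$. Its modular objects are
\begin{equation}\label{eq.modk}
J_k = \ell^{i/4} J \; , \qquad \nab_k^{it} = k^{it} \, Jk^{it}J \, \nab^{it} \; .
\end{equation}
If two such operators $k,l$ commute strongly, then $(\la_k)_l = \la_{kl}$.

We call $X \in L \ot \B(K)$ \emph{square integrable} if $(\theta \ot \io)(X^*X)$ is bounded. Equivalently, there is a bounded operator $\la(X) : K \to H \ot K$ with
$$(1 \ot \eta^*)\la(X)\xi = \la\bigl((\io \ot \om_{\xi,\eta})(X)\bigr) \quad\text{for all } \xi,\eta \in K \; .$$
Then $\la(X)^*\la(X) = (\theta \ot \io)(X^*X)$ and $\la(X'X) = X'\la(X)$ for all $X' \in L \ot \B(K)$. This extension of $\la$ is again closed, for the strong topology on the values. We use the same notation when $L$ sits in another leg. Writing $\la(X)$ includes the assertion that $X$ is square integrable.

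We need the following form of Fubini's theorem. If $X \in L_1 \ot \B(K)$ is square integrable for $\la_1$, and $X' \in L_1 \ot L_2 \ot \B(K)$ is square integrable for $\la_2$ in its second leg, then
\begin{equation}\label{eq.fubini}
(\la_1 \ot \la_2)(X' X_{13}) = \la_2(X')\,\la_1(X) \; .
\end{equation}
This is clear with $X'(1 \ot b \ot 1)$ in place of $X'$, for $b$ in the Tomita algebra. One then lets $b$ and $\si_{i/2}(b)$ tend to $1$, boundedly and strongly$^*$.

\subsection{Locally compact quantum groups}

A l.c.\ quantum group $(M,\de)$ is a von Neumann algebra with a coassociative normal $^*$-homomorphism $\de : M \to M \ot M$ that admits a left invariant and a right invariant n.s.f.\ weight. These weights are unique up to scalars. The facts below come from \cite{KV1,KV2}, unless another source is given.

The antipode is $S = R\tau_{-i/2}$. The left Haar weight $\vfi$ has GNS-map $\la$ on $H$ and modular objects $\si_t,\nab,J$. The right Haar weight is $\psi = \vfi R = \vfi_\sde$, with GNS-map $\Ga = \la_\sde$ and modular objects $\si^\psi_t = R\si_{-t}R = \Ad \sde^{it} \circ \si_t$ and $\nab_\psi$. We have $\de(\sde) = \sde \ot \sde$ and $\de\si_t = (\tau_t \ot \si_t)\de$. The scaling constant $\nu$ and the operator $P$ satisfy $\si_t(\sde) = \nu^t\sde$ and $P^{it}\la(x) = \nu^{t/2}\la(\tau_t(x))$. The regular representations are the unitaries given by
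$$(\om \ot \io)(W^*)\la(x) = \la\bigl((\om \ot \io)\de(x)\bigr) \; , \qquad (\io \ot \om)(V)\Ga(x) = \Ga\bigl((\io \ot \om)\de(x)\bigr) \; .$$
They satisfy $\de(x) = W^*(1 \ot x)W = V(x \ot 1)V^*$.

Objects of the dual carry a hat. We have $W \in M \ot \Mh$, $\Wh = \Si W^*\Si$ and $\hat\nu = \nu^{-1}$. The map $\lah$ is defined as follows. If $\om \in M_*$ and $\xi \in H$ satisfy $\om(x^*) = \langle \xi,\la(x)\rangle$ for all $x \in \cN_\vfi$, then $\lah((\om \ot \io)(W)) = \xi$, and such elements form a core. The bidual of $(M,\de,\la)$ is $(M,\de,\la)$ itself. For $x \in M$, one has $R(x) = \Jh x^*\Jh$ and $\tau_t(x) = \nabh^{it}x\nabh^{-it} = P^{it}xP^{-it}$. Moreover,
\begin{equation}\label{eq.J}
\Jh\,\Ga(x) = \la(R(x)^*) \; , \qquad \Jh J = \nu^{i/4}J\Jh \; , \qquad V = (\Jh \ot \Jh)\Wh(\Jh \ot \Jh) \; .
\end{equation}
We write $u = \Jh J$, so that $u^2 = \nu^{i/4}$. From \cite[Proposition 2.4]{VVD} we take the relations
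\begin{equation}\label{eq.deltahat}
\sdeh^{it} = \nab_\psi^{-it}P^{-it} \; , \qquad \nab^{it} = \Jh\sdeh^{it}\Jh \, P^{it} \; .
\end{equation}

A \emph{corepresentation} is a unitary $X \in M \ot \B(K)$ with $(\de \ot \io)(X) = X_{13}X_{23}$. It satisfies $S((\io \ot \om)(X)) = (\io \ot \om)(X^*)$, see \cite[Theorem 1.6]{Wor}. Let $(Q,\de_Q)$ be a second l.c.\ quantum group. A corepresentation $X \in M \ot Q$ is a \emph{bicharacter} if also $(\io \ot \de_Q)(X) = X_{13}X_{12}$. For example, $W$ is a bicharacter. By \cite[Proposition 3.15]{MRW}, every bicharacter satisfies
\begin{equation}\label{eq.bichar}
(R \ot R_Q)(X) = X \; , \qquad (\tau_t \ot \tau^Q_t)(X) = X \; .
\end{equation}
In particular, a normal $^*$-homomorphism that intertwines comultiplications also intertwines unitary antipodes and scaling groups.

A unitary $g \in M$ is \emph{group-like} if $\de(g) = g \ot g$. A strictly positive operator $k$ is group-like if all $k^{it}$ are.

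\begin{lemma}\label{lem.grouplike}
A group-like unitary $g$ is fixed by $\tau_t$, is an eigenvector of $\si_t$, and commutes with $\Jh$ and $\sde$.
\end{lemma}
\begin{proof}
We have $S(g) = g^*$ and $S(g^*) = g$. So $\tau_{-i}(g) = g$, which gives $\tau_t(g) = g$ and $R(g) = g^*$. The element $c = g^*\si_t(g)$ satisfies $\de(c) = 1 \ot c$ and is therefore a scalar. Then $\si_t^\psi(g) = R\si_{-t}(g^*) = \si_t(g)$, so that $g$ commutes with $\sde$.
\end{proof}

The next lemma is the only property of the Fourier transform that we use.

\begin{lemma}\label{lem.fourier}
For $\om \in M_*$, put $a_\om = (\om \ot \io)(W^*)$. Let $y \in M$ and $v \in H$. Then $y \in \cN_\psi$ and $\Ga(y) = v$ if and only if
$$\om(y^*) = \langle u\,\Gah(a_\om),v\rangle \quad\text{whenever } a_\om \in \cN_{\psih} \; .$$
\end{lemma}
\begin{proof}
Put $b_\om = (\om \ot \io)(W)$. We claim that $\la(y) = v$ if and only if $\om(y^*) = \langle\lah(b_\om),v\rangle$ whenever $b_\om \in \cN_{\vfih}$. Sufficiency follows from the definition of $\lah$ and the Hahn-Banach theorem, since the graph of $\la$ is closed. By biduality, necessity holds on the defining core of $\la$ as the dual of $\lah$, hence everywhere. Now replace $y,v,\om$ by $R(y)^*,\Jh v,\overline{\om}R$. Since $b_{\overline{\om}R} = \Rh(a_\om)^*$, the lemma follows from the first formula of \eqref{eq.J} for $M$ and for $\Mh$.
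\end{proof}

\subsection{Matchings and bicrossed products}

\begin{definition}[\cite{VV}]
Let $(M_1,\de_1)$ and $(M_2,\de_2)$ be l.c.\ quantum groups. A \emph{matching} is a faithful normal $^*$-homomorphism $\tw$ of $M_1 \ot M_2$ into itself such that
\begin{equation}\label{eq.matching}
(\de_1 \ot \io)\tw = \tw_{23}\tw_{13}(\de_1 \ot \io) \; , \qquad (\io \ot \de_2)\tw = \tw_{13}\tw_{12}(\io \ot \de_2) \; .
\end{equation}
\end{definition}

We fix a matching and put $\al(x) = \tw(1 \ot x)$, $\be(y) = \tw(y \ot 1)$, and $j(a) = a \ot 1$ for $a \in \Mh_1$. The following facts are proved in \cite[Section 2]{VV} and, as far as they concern general crossed products, in \cite{V}.

The \emph{bicrossed product} $M = (\al(M_2) \cup j(\Mh_1))''$ is a l.c.\ quantum group on $H = H_1 \ot H_2$, with dual $\Mh = (\be(M_1) \cup 1 \ot \Mh_2)''$ and
\begin{equation}\label{eq.W}
\Wh = (\be \ot \io)(W_1)_{123} \; (\io \ot \al)(\Wh_2)_{234} \; .
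\end{equation}
The maps $\al : M_2 \to M$ and $\be : M_1 \to \Mh$ intertwine the comultiplications. Put $\tilde W = (J_1 \ot J_1)\Wh_1^*(J_1 \ot J_1) \in \Mh_1 \ot M_1'$. The dual action $c \mapsto \tilde W_{12}c_{23}\tilde W_{12}^*$ on $M$ has fixed point algebra $\al(M_2)$, and
$$T(c) = (\vfih_1 \ot \io)(\tilde W_{12}c_{23}\tilde W_{12}^*)$$
is an n.s.f.\ operator valued weight onto $\al(M_2)$. The left Haar weight of $M$ is $\vfi = \vfi_2\al^{-1}T$, so that $\si_t\al = \al\si^2_t$. Its GNS-map satisfies
\begin{equation}\label{eq.gns}
\la(j(a)\al(x)) = \lah_1(a) \ot \la_2(x) \; .
\end{equation}
The unitaries $U_\al = J(\Jh_1 \ot J_2) \in M_1 \ot \B(H_2)$ and $U_\be = \Jh(J_1 \ot \Jh_2) \in \B(H_1) \ot M_2$ implement $\al$ and $\be$, and $(\io \ot \de_2)(U_\be) = U_{\be,13}U_{\be,12}$. In particular,
\begin{equation}\label{eq.Jal}
J\al(x)J = 1 \ot J_2xJ_2 \; , \qquad \Jh\be(y)\Jh = J_1yJ_1 \ot 1 \; .
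\end{equation}
Finally, $\si\tw\si$ is a matching of $M_2$ and $M_1$. Up to the flip, its bicrossed product is $\Mh$, with the GNS-map $\lah$. We refer to this fact as \emph{symmetry}.

\begin{notation}
Objects without an index belong to the bicrossed product. Those with index $1$ or $2$ belong to $M_1$ or $M_2$, and the index $\tw$ is reserved for the double crossed product.
\end{notation}

\section{The right Haar weight of the bicrossed product}\label{sec.right}

We first describe $\de$ on $j(\Mh_1)$. By \eqref{eq.W}, we have $\de j = (j \ot \io)\mu$, where
$$\mu(a) = B^*(1 \ot j(a))B \; , \qquad B = (\io \ot \be)(\Wh_1) \; .$$
The first identity in \eqref{eq.matching} gives $W_{1,13}^*B^*_{234}W_{1,13} = \tw_{34}\tw_{14}(W_{1,12})\,B^*_{234}$. Hence $\mu$ maps $\Mh_1$ into $\Mh_1 \ot M$, and
\begin{equation}\label{eq.mu}
(\io \ot \mu)(W_1) = W_{1,13} \; \bigl((\io \ot \al)\be \ot \io\bigr)(W_1)_{1342} \; .
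\end{equation}

\begin{proposition}\label{prop.rho}
There are unique strictly positive group-like operators $\rho_1,\rho_2$, affiliated with $M_1,M_2$, such that
$$\sde^{it} = j(\sdeh_1^{it})\,\al(\rho_2^{it}) \; , \qquad \sdeh^{it} = (1 \ot \sdeh_2^{it})\,\be(\rho_1^{it}) \; .$$
In each product, the two factors are group-like and commute.
\end{proposition}
\begin{proof}
In any l.c.\ quantum group, $\Ad\sde^{it} = \si^\psi_t\si_{-t}$ and, by \eqref{eq.deltahat}, $\Ad\sdeh^{it}$ restricts to $\si^\psi_{-t}\tau_{-t}$. The maps $\al$ and $\be$ intertwine the unitary antipodes, the scaling groups and the modular groups. Therefore
\begin{equation}\label{eq.Ad}
\Ad\sde^{it} \circ \al = \al \circ \Ad\sde_2^{it} \; , \qquad \Ad\sde^{it} \circ \be = \be \circ \Ad\sdeh_1^{it} \; .
\end{equation}
Conjugate the second formula by $\Jh$. By \eqref{eq.Jal} and Lemma \ref{lem.grouplike}, the unitary $w_t = j(\sdeh_1^{-it})\sde^{it} \in M$ commutes with $M_1' \ot 1$. So it is fixed by the dual action, and $w_t \in \al(M_2)$.

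Put $g = \sdeh_1^{it}$. Since $w_t$ commutes with $\be(M_1)$, \eqref{eq.Ad} gives $\Ad j(g) \circ \be = \be \circ \Ad g$. As $(\io \ot \Ad g)(\Wh_1) = \Wh_1(g \ot 1)$, it follows that $\mu(g) = g \ot j(g)$. Thus $j(g)$ is group-like, and it commutes with $\sde$. So $(w_t)$ is a one-parameter group of group-like unitaries, which defines $\rho_2$. Symmetry gives $\rho_1$.
\end{proof}

\begin{notation}\label{not.k}
Using Lemma \ref{lem.grouplike}, we define group-like operators $k_1,k_2$ and numbers $\lambda_1,\lambda_2 > 0$ by
$$k_r^{it} = \rho_r^{it}\sde_r^{-it} \; , \qquad \si^r_t(\rho_r^{is}) = \lambda_r^{ist}\rho_r^{is} \qquad (r = 1,2) \; .$$
We write $p_n$ for the spectral projection of $k_2$ on $[1/n,n]$.
\end{notation}

By \eqref{eq.Ad}, we have for all $a \in \Mh_1$ and $x \in M_2$,
\begin{equation}\label{eq.rightmult}
j(a)\al(x)\,\sde^{it} = j(a\sdeh_1^{it}) \; \al(k_2^{it}x\sde_2^{it}) \; .
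\end{equation}

\begin{lemma}\label{lem.Gamma}
For $a \in \cN_{\psih_1}$ and $x \in p_n\cN_{\psi_2}$, we have $\Ga(j(a)\al(x)) = \Gah_1(a) \ot k_2^{1/2}\Ga_2(x)$.
\end{lemma}
\begin{proof}
By closedness, we may assume that $a\sdeh_1^{1/2}$ and $x\sde_2^{1/2}$ are bounded, with closures in $\cN_{\vfih_1}$ and $\cN_{\vfi_2}$. Continue \eqref{eq.rightmult} analytically to $t = -i/2$ and apply \eqref{eq.gns}.
\end{proof}

The next proposition is the central step of the proof.

\begin{proposition}\label{prop.Y}
There is a unitary $Y \in \B(H_1) \ot M$ such that, for all $a \in \cN_{\psih_1}$ and all $n$,
\begin{equation}\label{eq.Y}
\Gah_1\bigl(\mu(a)(1 \ot \al(p_n))\bigr) = Y\bigl(\Gah_1(a) \ot \al(k_2^{1/2}p_n)\bigr) \; .
\end{equation}
It satisfies $(\io \ot \de)(Y) = Y_{12}Y_{13}$ and
\begin{equation}\label{eq.Yexplicit}
(J_1 \ot \Jh)\,Y\,(J_1 \ot \Jh) = W_{1,12} \; (\io \ot \al)(U_\be) \; .
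\end{equation}
\end{proposition}
\begin{proof}
Put $T' = RTR$, so that $\psi = \vfi R = \psi_2\al^{-1}T'$. By \eqref{eq.Jal}, conjugation by $J_1 \ot \Jh$ carries $B^*$ to $\tilde W \ot 1$. Hence $T'(c) = (\psih_1 \ot \io)(B^*(1 \ot c)B)$, and in particular
$$T'(j(a^*a)) = (\psih_1 \ot \io)\mu(a^*a) \; .$$
Write this element as $\al(h)$, with $h$ in the extended positive part of $M_2$. Lemma \ref{lem.Gamma} gives
$$\psi_2(x^*p_nhp_nx) = \psih_1(a^*a) \; \psi_2(x^*k_2p_nx) \quad\text{for all } x \in \cN_{\psi_2} \; .$$
A lower semicontinuous form that agrees with a bounded form on a dense subspace is equal to it. So $p_nhp_n = \psih_1(a^*a)\,k_2p_n$. By polarization, \eqref{eq.Y} defines an isometry $Y$ of $H_1 \ot H$.

We identify $Y$ by computing $V$. Let $c = j(a)\al(x)$ be as in Lemma \ref{lem.Gamma}. Then $\de(c)$ is the bounded strong$^*$ limit of
$$c_n = (j \ot \io)\bigl(\mu(a)(1 \ot \al(p_n))\bigr) \; (\al \ot \al)\bigl((p_n \ot p_n)\de_2(x)\bigr) \; .$$
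Expand a slice of this product along an orthonormal basis of the last Hilbert space $H$, and apply Lemma \ref{lem.Gamma} to each term. Numbering the legs as in $H_1 \ot H_2 \ot H$, we get
\begin{align*}
\Ga(c_n) &= Y_{13} \; (\io \ot \al)\bigl((k_2^{1/2}p_n \ot k_2^{1/2}p_n)V_2\bigr)_{23} \; (\Gah_1(a) \ot \Ga_2(x) \ot 1) \\
&= Y_{13} \; (\io \ot \al)\bigl((p_n \ot p_n)V_2\bigr)_{23} \; (\Ga(c) \ot 1) \; ,
\end{align*}
because $k_2 \ot k_2 = V_2(k_2 \ot 1)V_2^*$. Since $\Ga(\de(c)) = V(\Ga(c) \ot 1)$, letting $n \to \infty$ yields
$$V = Y_{13} \; (\io \ot \al)(V_2)_{23} \; .$$
So $Y$ is a unitary in $\B(H_1) \ot M$. It inherits the identity $(\io \ot \de)(Y) = Y_{12}Y_{13}$ from $V$ and $V_2$.

Denote the left side of \eqref{eq.Yexplicit} by $\tilde Y$, and conjugate the formula for $V$ by $\Jh \ot \Jh$. On the first two legs, write $\Jh = U_\be(J_1 \ot \Jh_2)$. With $A = (\io \ot \al)(\Wh_2)_{234}$, formulas \eqref{eq.J} and \eqref{eq.W} give
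$$U_{\be,12} \, \tilde Y_{134} \, A \, U_{\be,12}^* = \Wh = U_{\be,12} \, W_{1,13} \, U_{\be,12}^* \, A \; .$$
From $(\io \ot \de_2)(U_\be) = U_{\be,13}U_{\be,12}$, we get $A\,U_{\be,12}A^* = U_{\be,12}\,(\io \ot \al)(U_\be)_{134}$. This proves \eqref{eq.Yexplicit}.
\end{proof}

\section{The change of variables formula}\label{sec.change}

The Fourier transform will turn $Y$ into $(u_1 \ot 1)Y^*(u_1^* \ot 1)$. The following lemma identifies this unitary.

\begin{lemma}\label{lem.sym}
We have $(u_1 \ot 1)Y^*(u_1^* \ot 1) = W_{1,12} \; (\io \ot \al)(U_\be)$.
\end{lemma}
\begin{proof}
Since $u_1\Jh_1$ is a scalar multiple of $J_1$, it suffices by \eqref{eq.Yexplicit} to prove that
\begin{equation}\label{eq.sym}
Y(\Jh_1 \ot \Jh) = (\Jh_1 \ot \Jh)Y^* \; .
\end{equation}
Put $\kappa = \al(k_2)$ and $y_{v,w} = (\om_{v,w} \ot \io)(Y)$. Let $\cS$ be the closure of $\Gah_1(a) \mapsto \Gah_1(a^*)$. As $\mu$ preserves adjoints, \eqref{eq.Y} gives, for $\xi,\eta$ in the range of some $\al(p_n)$,
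$$(\io \ot \om_{\kappa^{1/2}\eta,\xi})(Y) \; \cS \subset \cS \; (\io \ot \om_{\kappa^{1/2}\xi,\eta})(Y) \; .$$
This means that $y_{\cS v,w}\,\kappa^{1/2} \subset \kappa^{1/2}\,y_{v,\cS^*w}^*$ for $v \in D(\cS)$ and $w \in D(\cS^*)$.

Put $F = \nabh^{1/2}\Jh$. Since $\Jh$ and $\nabh$ implement $R$ and $\tau$, we have $y^*F \subset FS(y)$ for all $y \in D(S)$. As $\Si Y\Si$ is a corepresentation, $S(y_{v,w}) = y_{w,v}^*$. By Lemma \ref{lem.grouplike}, the closure of $\kappa^{1/2}F$ is the closed antilinear involution $E = \Jh(\kappa\nabh)^{-1/2}$. Combining the two inclusions, we get
$$y_{\cS v,w} \; E \subset E \; y_{\cS^*w,v}^* \; .$$
In other words, the closed involution $K = \cS \ot E$ satisfies $YK \subset KY^*$. Taking inverses gives the opposite inclusion. The phase of $K$ is a scalar multiple of $\Jh_1 \ot \Jh$, so \eqref{eq.sym} follows from the uniqueness of the polar decomposition.
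\end{proof}

We can now prove the quantum version of \eqref{eq.classical}.

\begin{proposition}\label{prop.change}
Let $g$ be a Borel function on $(0,\infty)$ such that $g(s)$ and $s^{-1/2}g(s)$ are bounded. For $y \in \cN_{\psi_1}$ and $x \in \cN_{\psi_2}$, we have
\begin{align}
\Ga_1\bigl(\tw(y \ot k_2^{-1/2}g(k_2))\bigr) &= \al(g(k_2)) \; U_\be \; (\Ga_1(y) \ot 1) \; , \label{eq.changeone} \\
\Ga_2\bigl(\tw(k_1^{-1/2}g(k_1) \ot x)\bigr) &= \be(g(k_1)) \; U_\al \; (1 \ot \Ga_2(x)) \; . \label{eq.changetwo}
\end{align}
\end{proposition}
\begin{proof}
Put $\Theta(y) = W_{1,12}\,(\io \ot \al)\be(y) \in M_1 \ot M$ and $\kappa = \al(k_2)$. Take $\xi \in \al(p_n)H$, $\eta \in H$, and $\om \in (M_1)_*$ with $a_\om \in \cN_{\psih_1}$. The adjoint of \eqref{eq.mu} says that
$$(\io \ot \om_{\xi,\eta})\mu(a_\om) = a_{\om'} \; , \quad\text{where}\quad \om'(z^*) = \om\Bigl(\bigl((\io \ot \om_{\eta,\xi})\Theta(z)\bigr)^*\Bigr) \; .$$
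By \eqref{eq.Y} and Lemma \ref{lem.fourier},
$$\om'(y^*) = \bigl\langle u_1\,(\io \ot \om_{\kappa^{1/2}\xi,\eta})(Y)\,\Gah_1(a_\om) \, , \, \Ga_1(y) \bigr\rangle \; .$$
This holds for all such $\om$. So the other implication of Lemma \ref{lem.fourier} gives
$$\Ga_1\bigl((\io \ot \om_{\eta,\xi})\Theta(y)\bigr) = u_1\,(\io \ot \om_{\eta,\kappa^{1/2}\xi})(Y^*)\,u_1^* \; \Ga_1(y) \; .$$
By Lemma \ref{lem.sym}, this means that
$$\Ga_1\bigl((1 \ot \al(k_2^{-1/2}p_n))\,\Theta(y)\bigr) = (1 \ot \al(p_n)) \; W_{1,12} \; (\io \ot \al)(U_\be) \; (\Ga_1(y) \ot 1) \; .$$
Multiply on the left by $W_{1,12}^*$ and use that $W_{1,12}^*(1 \ot \al(z))W_{1,12} = (\io \ot \al)\al(z)$. After removing the faithful map $\io \ot \al$, we have \eqref{eq.changeone} for the indicator function of $[1/n,n]$. For general $g$, multiply by $\al(g(k_2))$ and let $n \to \infty$. Formula \eqref{eq.changetwo} follows by symmetry.
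\end{proof}

\section{Haar weights on the double crossed product}\label{sec.haar}

\begin{definition}
The \emph{double crossed product} is $M_\tw = M_1 \ot M_2$, equipped with
$$\de_\tw = (\io \ot \si\tw \ot \io)(\de_1^\op \ot \de_2) \; .$$
\end{definition}

The map $\de_\tw$ is coassociative. Indeed, by \eqref{eq.matching}, both of its iterates are obtained by applying the iterates of $\de_1^\op$ and $\de_2$, interleaving the legs, and applying $\tw_{32}\tw_{54}\tw_{52}$.

Put $\zeta_1 = \de_1^\op \ot \io$ and $\zeta_2 = \si_{12}\tw_{12}(\io \ot \de_2)$. From \eqref{eq.matching} we read off that
\begin{gather}
\de_\tw = (\io \ot \zeta_2)\zeta_1 \; , \qquad (\tw \ot \io \ot \io)\de_\tw = \si_{12}(\io \ot \zeta_1)\zeta_2 \; , \label{eq.factor} \\
(\io \ot \tw)\zeta_2 = \si_{12}(\io \ot \de_2)\tw \; . \label{eq.intertwine}
\end{gather}
In particular, $\zeta_1$ and $\zeta_2$ are left actions of $(M_1,\de_1^\op)$ and $(M_2,\de_2)$ on $M_\tw$.

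\begin{theorem}\label{thm.haar}
The pair $(M_\tw,\de_\tw)$ is a l.c.\ quantum group. The weight $\vfi_\tw = \psi_1 \ot (\vfi_2)_{k_2}$ is left invariant and the weight $(\vfi_1)_{k_1} \ot \psi_2$ is right invariant. For the GNS-maps $\la_\tw = \Ga_1 \ot (\la_2)_{k_2}$ and $\Ga_\tw = (\la_1)_{k_1} \ot \Ga_2$, the regular representations are
$$W_\tw = (\Si V_1^*\Si)_{13} \; U_{\be,32}^* \; (\al \ot \io)(W_2)_{324} \; , \qquad V_\tw = (\io \ot \be)(\Wh_1)_{132} \; U_{\al,32} \; V_{2,24} \; .$$
Moreover,
$$(\io \ot \tw)(U_{\be,13}V_{1,12}) = V_{1,12}U_{\be,13} \; , \qquad (\tw \ot \io)\bigl(U_{\al,13}(\Si V_2\Si)_{23}\bigr) = (\Si V_2\Si)_{23}U_{\al,13} \; .$$
\end{theorem}
\begin{proof}
Define the unitaries
$$X_1 = \Si V_1^*\Si \ot 1 \in M_1 \ot \B(H) \; , \qquad X_2 = U_{\be,21}^* \; (\al \ot \io)(W_2)_{213} \in M_2 \ot \B(H) \; .$$
We claim that for $r = 1,2$, $z \in \cN_{\vfi_\tw}$ and $\om \in (M_r)_*$,
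\begin{equation}\label{eq.Xr}
\la_\tw\bigl((\om \ot \io)\zeta_r(z)\bigr) = (\om \ot \io)(X_r^*) \; \la_\tw(z) \; .
\end{equation}
For $r = 1$, this is the definition of $V_1$. For $r = 2$, we may take $z = y \ot x$, where $y \in \cN_{\psi_1}$ and $xk_2^{1/2}$ is bounded with closure $x_0 \in \cN_{\vfi_2}$. Since $k_2$ is group-like,
$$\tw_{12}(y \ot \de_2(x)) \; \al(p_n)_{12} \; (1 \ot 1 \ot k_2^{1/2}) \; \subset \; (\al \ot \io)\de_2(x_0) \;\; \tw(y \ot k_2^{-1/2}p_n)_{12} \; .$$
We integrate over the legs $1$ and $3$. By \eqref{eq.fubini} and \eqref{eq.changeone},
$$\la_\tw\bigl(\tw_{12}(y \ot \de_2(x)) \, \al(p_n)_{12}\bigr) = (\al \ot \io)(W_2^*) \; \al(p_n)_{12} \; U_{\be,12} \; (\Ga_1(y) \ot 1 \ot \la_2(x_0)) \; .$$
Letting $n \to \infty$ proves the claim.

We now number the legs as in $M_1 \ot M_2 \ot \B(H)$. By \eqref{eq.factor} and \eqref{eq.Xr},
$$\la_\tw\bigl((\om \ot \io)\de_\tw(z)\bigr) = (\om \ot \io)(X_{2,23}^*X_{1,13}^*) \; \la_\tw(z)$$
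for product functionals $\om$, and then for all $\om$ by closedness. Take $\om = \om_{\xi,e}$ and sum the squared norms over $e$ in an orthonormal basis. This gives $\vfi_\tw((\om_{\xi,\xi} \ot \io)\de_\tw(z^*z)) = \|\xi\|^2\vfi_\tw(z^*z)$, so $\vfi_\tw$ is left invariant. The two formulas in \eqref{eq.factor} give
\begin{equation}\label{eq.XX}
W_\tw = X_{1,13}X_{2,23} \; , \qquad (\tw \ot \io)(W_\tw) = X_{2,23}X_{1,13} \; .
\end{equation}

Write the second identity on four legs, with $C = (\al \ot \io)(W_2)_{324}$. It reads
$$\tw_{12}(V_{1,31}^*U_{\be,32}^*) \; \tw_{12}(C) = U_{\be,32}^* \; C \; V_{1,31}^* \; .$$
Since $(\de_1 \ot \io)\al = (\io \ot \al)\al$, we have $C\,V_{1,31}^* = V_{1,31}^*\,\tw_{12}(C)$. Cancelling $\tw_{12}(C)$ and taking adjoints gives the first commutation relation.

The flip is an isomorphism of $(M_\tw,\de_\tw^\op)$ onto the double crossed product of $\si\tw\si$. So symmetry provides the right invariant weight, the formula for $V_\tw$ and the second commutation relation.
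\end{proof}

\section{The structure of the double crossed product}\label{sec.formulas}

It remains to compute the other objects attached to $(M_\tw,\de_\tw)$. We write
$$Z = J\Jh\,(\Jh_1J_1 \ot \Jh_2J_2) \; .$$
The commutant $\Mh_1'$ carries the comultiplication $\deh_1'(a) = (\Jh_1 \ot \Jh_1)\deh_1(\Jh_1a\Jh_1)(\Jh_1 \ot \Jh_1)$.

\begin{theorem}\label{thm.formulas}
The matching is an automorphism, and $\tw = \Ad Z$. The right Haar weight $\psi_\tw = \vfi_\tw R_\tw$ equals $(\vfi_1)_{k_1} \ot \psi_2$, and its canonical GNS-map is $\Ga_\tw$. We have
\begin{alignat*}{2}
W_\tw &= (\Si V_1^*\Si)_{13} \; Z_{34}^*W_{2,24}Z_{34} \; , & \qquad V_\tw &= Z_{12}^*\Wh_{1,13}Z_{12} \; V_{2,24} \; , \\
R_\tw &= \tw^{-1}(R_1 \ot R_2) = (R_1 \ot R_2)\tw \; , & \tau^\tw_t &= \tau^1_{-t} \ot \tau^2_t \; , \\
\nu_\tw &= \nu_2/\nu_1 \; , & P_\tw &= P_1^{-1} \ot P_2 \; , \\
J_\tw &= \lambda_1^{i/4}(J_1 \ot J_2) \; , & \sde_\tw^{it} &= \rho_1^{it}\sde_1^{-2it} \ot \rho_2^{-it}\sde_2^{2it} \; , \\
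\Jh_\tw &= \lambda_1^{i/4}(\Jh_1 \ot \Jh_2)Z \; , & \sdeh_\tw^{it} &= (\Jh_1\sdeh_1^{-it}\Jh_1 \ot 1) \; Z^*(1 \ot \sdeh_2^{it})Z \; , \\
& & \Jh_\tw\sdeh_\tw^{it}\Jh_\tw &= (1 \ot \Jh_2\sdeh_2^{it}\Jh_2) \; Z^*(\sdeh_1^{-it} \ot 1)Z \; .
\end{alignat*}
The dual and its commutant are
$$\Mh_\tw = \bigl(\Mh_1' \ot 1 \cup Z^*(1 \ot \Mh_2)Z\bigr)'' \; , \qquad \Mh_\tw' = \bigl(Z^*(\Mh_1 \ot 1)Z \cup 1 \ot \Mh_2'\bigr)'' \; .$$
The two embeddings in the first formula intertwine the comultiplications, so that $(\Mh_1',\deh_1')$ and $(\Mh_2,\deh_2)$ are closed quantum subgroups of $(\Mh_\tw,\deh_\tw)$. Finally,
$$J\Jh\,(J_1 \ot J_2) = (\nu_1/\nu_2)^{i/4}\,(J_1 \ot J_2)\,J\Jh \; .$$
\end{theorem}

\begin{proof}
We abbreviate $J_\ot = J_1 \ot J_2$, $\Jh_\ot = \Jh_1 \ot \Jh_2$ and $R_\ot = R_1 \ot R_2$.

\medskip\noindent
\emph{Step 1: the antipode.} By \eqref{eq.Xr}, $X_1$ and $X_2$ are corepresentations of $(M_1,\de_1^\op)$ and $(M_2,\de_2)$. A factorization $X_{1,13}X_{2,23} = X_{1,13}'X_{2,23}'$ into such corepresentations is unique. Indeed, comparing legs gives $X_1 = X_1'(1 \ot w)$ for a unitary $w$, and the corepresentation identity forces $w = 1$.

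Apply this to the conjugates of $W_\tw$ by unitaries of $\Mh_\tw'$. It follows that $X_r \in M_r \ot \Mh_\tw$, and the slices of $X_1$ and $X_2$ then generate $\Mh_\tw$. Apply it next to
$$(\io \ot \io \ot \deh_\tw)(W_\tw) = (X_{1,14}X_{1,13})(X_{2,24}X_{2,23}) \; .$$
It follows that $X_1$ and $X_2$ are bicharacters. The unitary antipode of $(M_1,\de_1^\op)$ is $R_1$ and its scaling group is $(\tau^1_{-t})$. So \eqref{eq.bichar} and \eqref{eq.XX} give
$$(\tau^1_{-t} \ot \tau^2_t \ot \hat\tau^\tw_t)(W_\tw) = W_\tw \; , \qquad (R_\ot \ot \Rh_\tw)(W_\tw) = (\tw \ot \io)(W_\tw) \; .$$
Comparing with \eqref{eq.bichar} for $W_\tw$, we get $\tau^\tw_t = \tau^1_{-t} \ot \tau^2_t$ and $\tw R_\tw = R_\ot$. Thus $\tw$ is onto, and $R_\tw = \tw^{-1}R_\ot = R_\ot\tw$ because $R_\tw$ is an involution. Since scaling groups fix group-like operators,
$$(P_1^{-it} \ot P_2^{it})\la_\tw(z) = (\nu_2/\nu_1)^{t/2}\la_\tw(\tau^\tw_t(z)) \; .$$
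This gives $\nu_\tw$ and $P_\tw$.

\medskip\noindent
\emph{Step 2: the modular element.} Put $d = d_1 \ot d_2$, with $d_1 = k_1\sde_1^{-1}$ and $d_2 = k_2^{-1}\sde_2$. Then $\Ga_\tw = (\la_\tw)_d$. By uniqueness of the right Haar weight, $d = c\,\sde_\tw$ for a number $c > 0$. So $\de_\tw(d) = c^{-1}d \ot d$, which says that $\tw(d) = c^{-1}d$. The first identity in \eqref{eq.matching}, applied to $d^{it}$, now gives $c^{-1} = c^{-2}$. Hence $c = 1$, which proves the statements about $\psi_\tw$ and $\sde_\tw$.

We have $\si^r_t(k_r) = (\lambda_r/\nu_r)^tk_r$. So the relation $\si^\tw_t(d) = (\nu_2/\nu_1)^td$ yields
$$\ell := \lambda_1/\nu_1 = \lambda_2/\nu_2 \; .$$
By \eqref{eq.modk}, $J_\tw = (\nu_1\ell)^{i/4}J_\ot = \lambda_1^{i/4}J_\ot$.

\medskip\noindent
\emph{Step 3: the conjugation $\Jh_\tw$.} Put $\la_0 = \Ga_1 \ot \la_2$, so that $\la_\tw = (\la_0)_{1 \ot k_2}$. Put also $\la' = (\la_0)_{k_1^{-1} \ot 1}$. We mark the modular objects of these GNS-maps in the same way. By \eqref{eq.modk},
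\begin{equation}\label{eq.phases}
J_0 = \nu_1^{i/4}J_\ot \; , \qquad J' = (\nu_1^2/\lambda_1)^{i/4}J_\ot \; .
\end{equation}
By \eqref{eq.J}, we have $\la'(z) = \Jh_\ot\Ga_\tw(R_\ot(z)^*)$ and $\Jh_\tw\la_\tw(z) = \Ga_\tw(R_\tw(z)^*)$. So the unitary $Z_0 = \Jh_\ot\Jh_\tw$ satisfies
\begin{equation}\label{eq.Zzero}
Z_0\,\la_\tw(z) = \la'(\tw(z)) \; .
\end{equation}
In particular, $\tw = \Ad Z_0$ and $\si'_t\tw = \tw\si^\tw_t$.

We compute $Z_0$ by testing it on one family of elements and their adjoints. Let $g_n(s) = \exp(-(\log s)^2/n)$. For every $c > 0$, the elements $g_n(ck_r)$ are analytic, and right multiplication by them tends strongly to $1$ in the GNS-construction $\la_0$. Take $y \in \cN_{\psi_1} \cap \cN_{\psi_1}^*$ and $x \in \cN_{\vfi_2} \cap \cN_{\vfi_2}^*$, and put
$$v = \Ga_1(y) \ot \la_2(x) \; , \qquad z_n = \tw\bigl(y \ot k_2^{-1/2}g_n(k_2)\bigr) \; \bigl(k_1^{1/2}g_n(k_1) \ot x\bigr) \; .$$
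By \eqref{eq.changeone} and \eqref{eq.fubini},
$$\la'(z_n) = \la_0\Bigl(\tw\bigl(y \ot k_2^{-1/2}g_n(k_2)\bigr)\,(g_n(k_1) \ot x)\Bigr) \longrightarrow U_\be v \; .$$
Applying $\si'_t$ to $z_n$ replaces $y$, $x$ and $k_r$ by $\si^{\psi_1}_t(y)$, $\si^2_t(x)$ and $\ell^tk_r$. The factors $\ell^{\pm t/2}$ cancel, and the same limit gives $\nab'^{\,it}U_\be = U_\be\nab_0^{it}$.

Put $\check U = \Jh_\ot U_\al\Jh_\ot$. Combine \eqref{eq.changetwo} with \eqref{eq.fubini} and apply $\Jh_\ot$. Since $R_\ot\tw = \tw^{-1}R_\ot$ and $R_1(k_1) = k_1^{-1}$, we obtain
$$\la_0\Bigl(\tw^{-1}\bigl(k_1^{1/2}g_n(k_1) \ot x^*\bigr)\,(y^* \ot 1)\Bigr) = \tw^{-1}(g_n(k_1) \ot 1) \; \check U \; (\Ga_1(y^*) \ot \la_2(x^*)) \; .$$
Therefore, by \eqref{eq.Zzero},
$$\la'(z_n^*) = Z_0\,\la_0\Bigl(\tw^{-1}\bigl(k_1^{1/2}g_n(k_1) \ot x^*\bigr)\,(y^* \ot g_n(k_2))\Bigr) \longrightarrow Z_0\,\check U\,J_0\nab_0^{1/2}v \; .$$
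The operator $J'\nab'^{1/2}$ is closed, so this limit equals $J'\nab'^{1/2}U_\be v = J'U_\be\nab_0^{1/2}v$. The vectors $\nab_0^{1/2}v$ are total, and hence $Z_0 = J'U_\be J_0\check U^*$.

The definitions of $U_\al$ and $U_\be$, with $u_2^2 = \nu_2^{i/4}$, give $U_\be J_\ot\check U^* = \nu_2^{-i/4}\Jh J\Jh_\ot$. Using \eqref{eq.phases}, we find
$$Z_0 = (\nu_1\nu_2/\lambda_1)^{i/4} \; J_\ot\,\Jh J\,\Jh_\ot \; .$$
Since $J_\ot\Jh_\ot = (\nu_1\nu_2)^{-i/4}\Jh_\ot J_\ot$, we conclude that
\begin{equation}\label{eq.Jhm}
\Jh_\tw = Z_0^*\Jh_\ot = (\lambda_1/\nu_1\nu_2)^{i/4} \; \Jh_\ot\,J\Jh\,J_\ot\,\Jh_\ot = \lambda_1^{i/4}\Jh_\ot Z \; .
\end{equation}
So $Z_0 = \lambda_1^{-i/4}Z$ and $\tw = \Ad Z$. Because $\Jh_\tw$ is an involution, we also have $\Jh_\tw = \lambda_1^{i/4}Z^*\Jh_\ot$.

\medskip\noindent
\emph{Step 4: the dual.} The second tensor factor of $\la'$ is $\la_2$. So \eqref{eq.intertwine}, \eqref{eq.Xr} and \eqref{eq.Zzero} give $X_2 = Z_{23}^*W_{2,13}Z_{23}$. This is the stated formula for $W_\tw$. The one for $V_\tw$ follows by symmetry, which changes $Z$ only by a scalar.

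Step 1 now gives the formula for $\Mh_\tw$. Note that $\Si V_1^*\Si = (\Jh_1 \ot \Jh_1)W_1(\Jh_1 \ot \Jh_1)$. So the bicharacter identities for $X_1$ and $X_2$ say precisely that the embeddings of $(\Mh_1',\deh_1')$ and $(\Mh_2,\deh_2)$ intertwine the comultiplications. Conjugating the first algebra by $Z^*\Jh_\ot$ and the second by $\Jh_\ot Z$, we get the formula for $\Mh_\tw' = \Jh_\tw\Mh_\tw\Jh_\tw$.

\medskip\noindent
\emph{Step 5: the last formulas.} Apply $\la$ to \eqref{eq.rightmult}. This gives
$$\nu^{-t/2}\,J\sde^{-it}J = (\nu_2/\nu_1)^{-t/2}\;\Jh_1\sdeh_1^{-it}\Jh_1 \ot k_2^{it}J_2\sde_2^{-it}J_2 \; .$$
So $\nu = \nu_2/\nu_1$. By \eqref{eq.Jhm}, $J\Jh J_\ot$ is an involution. Hence $J\Jh J_\ot = J_\ot\Jh J = \nu^{-i/4}J_\ot J\Jh$, which is the stated commutation relation.

Combine the symmetric version of the last display with Proposition \ref{prop.rho} and \eqref{eq.Jal}. We get
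$$\Jh(1 \ot \sdeh_2^{it})\Jh = k_1^{-it}J_1k_1^{-it}J_1 \ot \Jh_2\sdeh_2^{it}\Jh_2 \; .$$
By Lemma \ref{lem.grouplike}, $J$ commutes with $1 \ot \sdeh_2^{it}$, $\Jh_1$ commutes with $k_1^{it}$, and $J_2$ commutes with $\sdeh_2^{it}$. Therefore
$$Z^*(1 \ot \sdeh_2^{it})Z = k_1^{-it}J_1k_1^{-it}J_1 \ot \sdeh_2^{it} \; .$$
On the other hand, \eqref{eq.modk} and \eqref{eq.deltahat} give
$$\sdeh_\tw^{it} = \nab_{\psi_\tw}^{-it}P_\tw^{-it} = (\Jh_1\sdeh_1^{-it}\Jh_1 \ot 1) \; (k_1^{-it}J_1k_1^{-it}J_1 \ot \sdeh_2^{it}) \; .$$
The two factors commute, since $k_1^{it}J_1k_1^{it}J_1$ commutes with $\nab_1$ and $P_1$. This proves the formula for $\sdeh_\tw$. Conjugating the first factor by $Z^*\Jh_\ot$ and the second by $\Jh_\ot Z$ gives the formula for $\Jh_\tw\sdeh_\tw^{it}\Jh_\tw$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} {\sc S. Baaj \& G. Skandalis}, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C$^*$-alg\`ebres. {\it Ann. Sci. \'Ec. Norm. Sup. (4)} {\bf 26} (1993), 425--488.

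\bibitem{BV} {\sc S. Baaj \& S. Vaes}, Double crossed products of locally compact quantum groups. {\it J. Inst. Math. Jussieu} {\bf 4} (2005), 135--173. arXiv:math/0211145.

\bibitem{DKV} {\sc M. Daws, J. Krajczok \& C. Voigt}, The approximation property for locally compact quantum groups. arXiv:2305.04894.

\bibitem{Drin} {\sc V.G. Drinfel'd}, Quantum groups. {\it In} Proceedings ICM (Berkeley, 1986), Amer. Math. Soc., 1987, pp. 798--820.

\bibitem{GHN} {\sc A. Garcia Guinto, L. Hall \& B. Nelson}, Almost unimodular quantum groups. arXiv:2611.16136.

\bibitem{Kit} {\sc K. Kitamura}, Induced coactions along a homomorphism of locally compact quantum groups. arXiv:2108.01986.

\bibitem{Kra} {\sc J. Krajczok}, Actions of quantum groups: the standard implementation and relatively invariant weights. arXiv:2611.21776.

\bibitem{KV1} {\sc J. Kustermans \& S. Vaes}, Locally compact quantum groups. {\it Ann. Sci. \'Ec. Norm. Sup. (4)} {\bf 33} (2000), 837--934.

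\bibitem{KV2} {\sc J. Kustermans \& S. Vaes}, Locally compact quantum groups in the von Neumann algebraic setting. {\it Math. Scand.} {\bf 92} (2003), 68--92.

\bibitem{Maj} {\sc S. Majid}, More examples of bicrossproduct and double cross product Hopf algebras. {\it Israel J. Math.} {\bf 72} (1990), 133--148.

\bibitem{MRW} {\sc R. Meyer, S. Roy \& S.L. Woronowicz}, Homomorphisms of quantum groups. {\it M\"unster J. Math.} {\bf 5} (2012), 1--24. Numbering as in arXiv:1011.4284.

\bibitem{V} {\sc S. Vaes}, The unitary implementation of a locally compact quantum group action. {\it J. Funct. Anal.} {\bf 180} (2001), 426--480.

\bibitem{V2} {\sc S. Vaes}, A Radon-Nikodym theorem for von Neumann algebras. {\it J. Operator Theory} {\bf 46} (2001), 477--489.

\bibitem{VV} {\sc S. Vaes \& L. Vainerman}, Extensions of locally compact quantum groups and the bicrossed product construction. {\it Adv. Math.} {\bf 175} (2003), 1--101.

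\bibitem{VVD} {\sc S. Vaes \& A. Van Daele}, The Heisenberg commutation relations, commuting squares and the Haar measure on locally compact quantum groups. {\it In} Operator algebras and mathematical physics (Constan\c{t}a, 2001), Theta, Bucharest, 2003.

\bibitem{Wor} {\sc S.L. Woronowicz}, From multiplicative unitaries to quantum groups. {\it Int. J. Math.} {\bf 7} (1996), 127--149.

\bibitem{Yam} {\sc T. Yamanouchi}, Double group construction of quantum groups in the von Neumann algebra framework. {\it J. Math. Soc. Japan} {\bf 52} (2000), 807--834.

\end{thebibliography}

\end{document}
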